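\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\floor[1]{\lfloor #1 \rfloor}
\newcommand\ceil[1]{\lceil #1 \rceil}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}

\begin{document}
\title{Long cycles in random subgraphs: an exact comparison with the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Form $G_p$ from a graph $G$ of minimum degree at least $k$ by including edges independently with probability $p$. Krivelevich, Lee and Sudakov, and later Riordan, proved that when $pk\to\infty$ a longest cycle of $G_p$ typically has length at least $(1-o(1))k$. We prove the optimal form of this statement. Once $pk$ exceeds an absolute constant, for every $\ell$ the probability that $G_p$ has a cycle of length at least $\ell$ is at least the corresponding probability for $G(k+1,p)$, minus $o(1)$. The same holds if $G$ is any $n$-vertex graph with at least $(k+\eps)(n-1)/2$ edges.
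\end{abstract}

For each $k$ let $G=G_k$ be a finite graph, of arbitrary order $n=n(k)\ge2$, and let $p=p(k)\in[0,1]$. Write $G_p$ for the random graph on $V(G)$ that includes the edges of $G$ independently, each with probability $p$; for $G=K_n$ this is $G(n,p)$. Let $L(H)$ be the length of a longest cycle in a graph $H$ (zero if there is none), and set $c=pk$. Limits are taken as $k\to\infty$, and \emph{whp} means with probability $1-o(1)$.

Krivelevich, Lee and Sudakov~\cite{KLS} proved that if $G$ has minimum degree at least $k$ and $c\to\infty$, then whp $L(G_p)\ge(1-o(1))k$. Riordan~\cite{R} found a short proof, from which Ehard and Joos~\cite{EJ} obtained the bound $(1-O(c^{-1/5}))k$ for large constant $c$. Glebov, Naves and Sudakov~\cite{GNS} showed that whp $L(G_p)\ge k+1$ once $c-\log k-\log\log k\to\infty$, and asked whether minimum degree can be replaced by average degree in such results. Christoph, M\"uyesser and Wigderson~\cite{CMW} did this for the bound $(1-o(1))k$. (For cycles of length $\Omega(k)$ when $c>1$ is constant, see~\cite{KS,HY}.) Below the Hamiltonicity threshold, these bounds fall short of the truth for $K_{k+1}$, where a longest cycle misses only about $ce^{-c}k$ vertices~\cite{F}. We show that there need be no loss in the length at all.

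\begin{theorem}\label{th1}
There is an absolute constant $c_0$ with the following property. Fix $\eps>0$. Suppose that $pk\ge c_0$, and that either
\begin{itemize}
\item[{\rm(A)}] $G$ has minimum degree at least $k$, or
\item[{\rm(B)}] $e(G)\ge(k+\eps)(n-1)/2$.
\end{itemize}
Then, uniformly in $\ell$,
\begin{equation}\label{dom}
 \Pr\bigl(L(G_p)\ge\ell\bigr)\ge\Pr\bigl(L(G(k+1,p))\ge\ell\bigr)-o(1).
\end{equation}
\end{theorem}

Equality holds for $G=K_{k+1}$. Thus lower bounds for the binomial random graph pass to all these hosts with their full precision. For large constant $c$, this includes the lower tail on the scale $\sqrt k$ given by the central limit theorem of~\cite{AEKP}. Applying the theorem with $k-1$ in place of $k$, together with Lemma~\ref{lcomplete} below, gives the best possible error term in the result of~\cite{KLS,R}.

\begin{corollary}\label{cerror}
If $G$ has average degree at least $k$, $c\to\infty$ and $ce^{-c}k\to\infty$, then whp $L(G_p)\ge k-(1+o(1))ce^{-c}k$.
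\end{corollary}

By the Erd\H os--Gallai theorem, more than $k(n-1)/2$ edges force $L(G)\ge k+1$. Nevertheless, some excess is needed in (B): even average degree $k$ is not enough. To see this, arrange many copies of $K_k$ in a ring, with consecutive copies sharing one vertex. The average degree is $k$. If $p<1$ and the ring is long enough, then whp some shared vertex loses all its edges in one of its copies, and then $L(G_p)\le k$.

We do not decide whether $c_0$ can be taken to be any constant greater than $1$; our value is very large. For constant $0<c<1$ the statement is false. Indeed, the usual Poisson limits for cycle counts show that $G=K_{k,k}$ violates \eqref{dom} with $\ell=3$.

The proof has two parts. First we treat two kinds of dense host, resembling $K_k$ and a very unbalanced complete bipartite graph. Here we use P\'osa's rotations~\cite{P}, and the idea of Anastos and Frieze~\cite{AF,A} of expressing the circumference through a path cover of a small exceptional set. Then we show that any counterexample has too few edges. Depth-first search, as in~\cite{KLS,R}, locates dense pieces, and a version of the block algorithm of~\cite{GNS} shows that they fit together essentially as a forest.

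\smallskip
Set $\alpha=10^{-5}$, and choose positive constants $\gamma$, $\delta$, $\beta$ and $1/c_0$ in this order, each sufficiently small in terms of its predecessors. In the lemmas we assume that $k$ is large and that $c_0/20\le c\le2\log k$. Passing to subsequences, we may also assume that $c$ is bounded or tends to infinity. Since our statements apply to arbitrary sequences of graphs, their error probabilities tend to zero uniformly. We use the theorem of~\cite{EJ} in the following form: for each $\theta>0$ there is a constant $K$ such that if $H$ has minimum degree at least $d\to\infty$ and $qd\ge K$, then whp $L(H_q)\ge(1-\theta)d$.

Call a graph (formally, a sequence of graphs) \emph{good} if it satisfies \eqref{dom}. A graph with a good subgraph is good. When $c$ is bounded, there is some freedom in the choice of $k$.

\begin{lemma}\label{lshift}
If $c$ is bounded and $k'=k-\ceil{k^{1/3}}$, then the total variation distance between $L(G(k+1,p))$ and $L(G(k'+1,p))$ is $o(1)$.
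\end{lemma}
\begin{proof}
For $k'<N\le k+1$, the number $I$ of isolated vertices of $G(N,p)$ has mean $\Theta(k)$ and variance $O(k)$. Deleting an isolated vertex does not change $L$, so for any set $\mathcal A$ of integers
\[
 \E\bigl[I\,1_{\{L(G(N,p))\in\mathcal A\}}\bigr]=\E[I]\,\Pr\bigl(L(G(N-1,p))\in\mathcal A\bigr).
\]
Hence the distance between $L(G(N,p))$ and $L(G(N-1,p))$ is at most $\E|I-\E I|/\E I=O(k^{-1/2})$. Now sum over $N$.
\end{proof}

We need P\'osa's lemma with some edges prescribed. Let $M$ be a matching in a graph $F$. A path or cycle is \emph{admissible} if it contains every edge of $M$ that it meets. Let $\lambda(F)$ be the maximum of $|V(P)|+e(P)$ over admissible paths and cycles $P$. Thus $\lambda(F)\le2|F|$, with equality precisely when some Hamilton cycle contains $M$. A \emph{booster} is a pair $xy$ with $\lambda(F+xy)>\lambda(F)$. A \emph{neighbour} of a set $S$ is any vertex, possibly in $S$, adjacent to a vertex of $S$.

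\begin{lemma}\label{lposa}
Suppose that every non-empty set $S$ of at most $\alpha k$ vertices of $F$ has more than $3|S|$ neighbours outside $V(M)$. If $\lambda(F)<2|F|$, then there are at least $\alpha^2k^2/2$ boosters.
\end{lemma}
\begin{proof}
Suppose first that $\lambda(F)$ is attained by a cycle $C$. Any pair $xy$ with $x\in V(C)$ and $y\notin V(C)$ yields a better admissible path: delete an edge of $C$ at $x$ that is not in $M$, and add $xy$ and the edge of $M$ at $y$, if any. So all these pairs are non-edges and boosters. By the hypothesis, $V(C)$ and its complement then both have size more than $\alpha k$.

Otherwise $\lambda(F)$ is attained by a path $P$. Given an admissible path $x\cdots vv'\cdots y$ and a chord $yv$ with $v\notin V(M)$, replacing $vv'$ by $yv$ gives an admissible path ending at $v'$. Fix one end of $P$, and let $S$ be the set of other ends obtainable by sequences of such rotations. Let $v\notin V(M)$ be adjacent to some $y\in S$. By maximality, $v$ lies on $P$. If neither $v$ nor a neighbour of $v$ on $P$ is in $S$, then no edge of $P$ at $v$ is ever deleted, since each deleted edge has an end in $S$. But the successor of $v$ on the path ending at $y$ belongs to $S$, a contradiction. So $S$ has at most $3|S|$ neighbours outside $V(M)$, and $|S|>\alpha k$. Repeating this with each $y\in S$ as the fixed end gives at least $\alpha^2k^2/2$ pairs that close an admissible cycle on $V(P)$.
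\end{proof}

The next lemma is where the exact comparison takes place. We follow a longest cycle of the binomial random graph through the vertices that are hard to cover, and show that the missing edges cost less than the extra vertices provide.

\begin{lemma}\label{lclique}
Let $H$ have $N=k+t$ vertices, where $1\le t\le2\gamma k$, minimum degree at least $k/10$, and at most $2tk$ non-edges. Then $H$ is good.
\end{lemma}
\begin{proof}
Put $\tau=t$ if $c\to\infty$, and $\tau=t+\ceil{k^{1/3}}$ if $c$ is bounded, so $c\tau\to\infty$. Let $X$ be a copy of $G(N,p)$ on $V(H)$, let $\Gamma=X\cap H$, and fix a set $W$ consisting of all but $\tau-1$ vertices. By Lemma~\ref{lshift}, it is enough to show that whp $L(\Gamma)\ge L(X[W])$.

Generate $\Gamma$ as the union of independent copies $\Gamma_1$ of $H_{0.9p}$ and $\Gamma_2$ of $H_q$, where $q\ge p/10$. Call a vertex \emph{weak} if its degree in $\Gamma_1$ is less than $c/100$. In a fixed set $S$ of at most $k/c^{10}$ vertices, each vertex has probability at most $e^{-c/100}$ of having fewer than $c/100$ $\Gamma_1$-neighbours outside $S$. These events are independent of each other and of the edges inside $S$. Whp the following hold:
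\begin{itemize}
\item[(i)] there are fewer than $k/c^{11}$ weak vertices;
\item[(ii)] for $1\le s\le k/c^{10}$, any $s$ vertices span fewer than $1.2s$ edges of $\Gamma$;
\item[(iii)] for $1\le s\le4\alpha k$, any $s$ vertices span fewer than $cs/1000$ edges of $\Gamma$;
\item[(iv)] any $\floor{k/c^{10}}$ vertices meet at most $k/c$ edges of $\Gamma$.
\end{itemize}
Indeed, the respective union bounds are
\begin{gather*}
 (3c^{11}e^{-c/100})^{\ceil{k/c^{11}}},\qquad \sum_{s\le k/c^{10}}\bigl(4c^{1.2}(s/k)^{0.2}\bigr)^s,\\
 \sum_{s\le4\alpha k}(3k/s)^s(500es/k)^{cs/1000},\qquad \binom{N}{\floor{k/c^{10}}}2^{-k/c},
\end{gather*}
and each is $o(1)$.

Let $D$ initially be the set of weak vertices. While $\Gamma$ has a path or cycle $uv_1\cdots v_ju'$ with $1\le j\le3$, $u,u'\in D$ and all $v_i\notin D$, add $v_1,\ldots,v_j$ to $D$. Let $Z$ consist of the final set $D$ and its $\Gamma$-neighbours. This process can be run by revealing only $\Gamma_1$ and the edges of $\Gamma_2$ meeting $Z$. When it stops, each vertex outside $D$ has at most one $\Gamma$-neighbour in $D$, and at most one in $Z\setminus D$.

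A step adding $j$ vertices adds at least $j+1\ge4j/3$ edges to $\Gamma[D]$. Hence (i) and (ii) imply that $|D|\le k/c^{10}$: otherwise (ii) would fail just before this size is passed. Similarly, (ii) then implies that more than a tenth of the vertices in each component of $\Gamma[D]$ are weak. By (iv), $|Z|\le2k/c$.

A \emph{cover} is a family of vertex-disjoint non-trivial paths in $\Gamma$ whose ends lie outside $D$ and all of whose edges meet $D$. Using only the revealed edges, choose a cover missing as few vertices of $D$ as possible, say $\mu$ of them. We claim that whp
\begin{equation}\label{cover}
 L(\Gamma)\ge N-\mu.
\end{equation}
Form $F$ from $\Gamma_1$ by deleting $D$ and the interiors of the paths in the cover, and adding the matching $M$ that joins the two ends of each path. The deleted vertices and $V(M)$ lie in $Z$, and every vertex of $F$ has at least $c/100-2$ $\Gamma_1$-neighbours outside $Z$. If a set of $s\le\alpha k$ vertices of $F$ had at most $3s$ neighbours outside $Z$, then at most $4s$ vertices would span at least $(c/100-2)s/2\ge4cs/1000$ edges of $\Gamma$, contrary to (iii). So whp $|Z|\le2k/c$ and $F$ satisfies the expansion hypothesis of Lemma~\ref{lposa}. Both properties are determined by the revealed edges.

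At most $4\gamma k^2+3k^2/c\le\alpha^2k^2/4$ pairs meet $Z$ or are non-edges of $H$. Repeatedly choose an untested booster not of these kinds, and add it to $F$ if it is present in $\Gamma_2$. Unless a Hamilton cycle containing $M$ appears, we can continue for $\alpha^2k^2/4$ tests. Whp that many tests would give more than $2N$ successes, each increasing $\lambda(F)$, which is impossible. So whp such a cycle appears, and replacing the edges of $M$ by their paths proves \eqref{cover}.

Now let $U$ consist of the vertices outside $W$ and the ends of the edges of $X$ not in $H$. This set is independent of $(\Gamma_1,\Gamma_2)$, and whp $|U|\le6c\tau$. Condition on such a $U$, and let $S$ be the union of the components of $\Gamma[D]$ meeting $U$. If (i) and (ii) hold and $|S|=s\ge\tau$, then $s\le k/c^{10}$, the set $S$ spans a forest of $\Gamma$ with all roots in $U$, and at least $s/10$ vertices of $S$ are weak. Choosing the $j$ roots, the other vertices, their parents and the weak vertices, we see that this has probability at most
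\[
 \sum_{j=1}^s\frac{|U|^j}{j!}\frac{(Nsp)^{s-j}}{(s-j)!}\,2^se^{-cs/1000}
 \le\frac{(16cs)^s}{s!}e^{-cs/1000}\le e^{-cs/2000}.
\]
Since $c\tau\to\infty$, whp $|S|\le\tau-1$.

Finally, we show that, given (i) and (ii),
\begin{equation}\label{mu}
 \mu\le|W|-L(X[W])+|S|.
\end{equation}
If $L(X[W])\le2|D|$, this follows from $\mu\le|D|\le k/c^{10}$. Otherwise take a longest cycle $C$ of $X[W]$, and keep only its edges meeting $D\setminus S$; these form disjoint paths. As $D\setminus S$ avoids $U$, the paths lie in $\Gamma$. Their ends are outside $D$, since $\Gamma$ has no edge from $S$ to $D\setminus S$. So they form a cover, and each vertex of $D$ that it misses is in $S$ or in $W\setminus V(C)$. This proves \eqref{mu}. With \eqref{cover}, it gives whp
\[
 L(\Gamma)\ge L(X[W])+\tau-1-|S|\ge L(X[W]).\qedhere
\]
\end{proof}

The estimate needed for Corollary~\ref{cerror} is essentially known; see~\cite{F,A}. As we want it for growing $c$, we read it off from the proof above.

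\begin{lemma}\label{lcomplete}
If $c\to\infty$ and $ce^{-c}k\to\infty$, then whp $L(G(k+1,p))=k-(1+o(1))ce^{-c}k$.
\end{lemma}
\begin{proof}
By the second moment method, whp $(1+o(1))ce^{-c}k$ vertices have degree at most one, which gives the upper bound. For the lower bound take $H=K_{k+1}$ above; the probability bound $e^{-c/100}$ then improves to $e^{-0.8c}$. On the event that (i) and (ii) hold, the expected number of vertices in components of $\Gamma[D]$ with two or more weak vertices is, by counting spanning trees, at most
\[
 k\sum_{s\ge2}(6c)^se^{-0.8c\max\{2,s/10\}}=o(ce^{-c}k).
\]
Any other non-trivial component has one weak vertex, has fewer than ten vertices, and contains a cycle. The expected number of these is $O(c^9e^{-0.8c})=o(1)$. The isolated vertices of $\Gamma[D]$ have disjoint $\Gamma$-neighbourhoods, so a single cover includes all those of degree at least two in $\Gamma$. Now apply \eqref{cover}.
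\end{proof}

Our second kind of host has a set $A$ of about $k/2$ vertices of very large degree. We shall cover almost all of $A$ by a cycle, gaining extra length from short detours.

\begin{lemma}\label{lbip}
Let $A$ and $B$ be disjoint vertex sets in a graph $H$, with $0.49k\le|A|\le0.51k$ and $|B|\ge k/(30\gamma)$. Suppose that each vertex of $B$ has at most $3\gamma k$ non-neighbours in $A$, and each vertex of $A$ has at least $|B|/8$ neighbours in $B$. Let $B^+$ be the set of vertices outside $A$ with at least $k/10$ neighbours in $A$. Let $0\le g\le k/200$ be an integer such that either
\begin{itemize}
\item[{\rm(a)}] some $g$ vertices outside $A$ each have at least $3g+\gamma k/2$ neighbours in $B^+$, or
\item[{\rm(b)}] $H[B^+]$ has a subgraph with maximum degree at most $k$ and at least $4gk$ edges.
\end{itemize}
Then whp $L(H_p)\ge2|A|+g/2-ke^{-2c}$.
\end{lemma}
\begin{proof}
Put $h=ke^{-2c}/10$. We use four independent copies of $H_{p/4}$, whose union may be taken to lie in $H_p$.

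In the first copy we make $g$ attempts to build disjoint \emph{ears}: paths of length three or four that meet $A$ exactly in their ends. In case (a), declare the $g$ given vertices used. For each such vertex $y$ in turn, look for a path $byb'$ with $b,b'\in B^+$ unused. In case (b), test $k$ new edges of $H[B^+]$ between unused vertices, looking for an edge $bb'$. In either case, declare $b$ and $b'$ used, and look for edges from them to two distinct vertices of $A$ not on earlier ears. At most $3g$ vertices are ever used, so each search has at least $\gamma k/2$ untested edges available. Thus each attempt fails with conditional probability at most $1/c$. Whp we obtain at least $g/2-h$ ears, by Markov's inequality if $c\to\infty$, and by a Chernoff bound if $c$ is bounded. Let $Z\subset A$ be the set of their ends.

Call an unused vertex $b\in B$ \emph{live} if it has a neighbour in $A\setminus Z$ in the second copy, and let $f(b)$ be a uniformly chosen such neighbour. Whp at least $0.99|B|$ vertices are live. Given which these are, the $f(b)$ are independent, and each is uniform on a set of size at least $0.4k$.

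In the third copy, each $a\in A$ in turn tries to pick $20$ live neighbours not picked before. It has at least $|B|/10\ge1000k$ candidates, and so fails with probability at most $e^{-3c}$. As before, whp the set $A_0$ of vertices that fail has size at most $h$. For $T\subset A\setminus A_0$, let $f[T]$ be the set of all $f(b)$ with $b$ picked by a vertex of $T$. Since
\[
 \sum_{1\le s\le2\alpha k}\binom ks\binom k{5s}\Bigl(\frac{5s}{0.4k}\Bigr)^{20s}=o(1),
\]
whp $|f[T]|\ge5|T|$ whenever $|T|\le2\alpha k$. Among sets of size at most $2\alpha k$, let $T_0\subset A\setminus A_0$ be a largest one with $|f[T_0]\setminus(A_0\cup T_0)|\le3|T_0|$. Then $5|T_0|\le4|T_0|+|A_0|$, so $|T_0|\le h\le\alpha k$. Put $A_1=A\setminus(A_0\cup T_0)$. By the maximality of $T_0$, every non-empty $T\subset A_1$ of size at most $\alpha k$ satisfies $|(f[T]\cap A_1)\setminus T|>3|T|$.

Let $M$ be the matching joining the ends of those ears that have both ends in $A_1$. Define a graph $F$ on $A_1$ by taking $M$ and the edges $af(b)$, where $a$ picked $b$ and $f(b)\ne a$. Since no $f(b)$ lies in $Z$, Lemma~\ref{lposa} applies to $F$, and continues to apply as edges are added.

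In the fourth copy, examine one by one the vertices $b\in B$ that have been neither used nor picked; there are at least $|B|/2$ of these. If $b$ has two or more neighbours in $A$, choose a random pair of them, and add it to $F$ if it is a booster. The pair is uniform among pairs of $H$-neighbours of $b$ in $A$, which include all but $3\gamma k^2$ of the pairs in $A$. So while $\lambda(F)<2|F|$, each step succeeds with probability at least $\alpha^2/4$. As $\gamma$ is small, whp we reach a Hamilton cycle containing $M$. Replace its edges by the corresponding ears and two-edge paths. The resulting cycle has length at least $2|A_1|+|M|\ge2|A|+g/2-7h$.
\end{proof}

We turn to general hosts. In the remaining lemmas we suppose that $c\ge c_0/2$, that $n>k$ and $e(G)\le kn$, and that for some constant $\eta>0$ and some $\ell=\ell(k)$,
\begin{equation}\label{bad}
 \Pr\bigl(L(G_p)\ge\ell\bigr)\le\Pr\bigl(L(G(k+1,p))\ge\ell\bigr)-\eta.
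\end{equation}
Then $G$ has no good subgraph, even along a subsequence. Also $\ell\le k+1$, so
\begin{equation}\label{short}
 \Pr\bigl(L(G_p)\le k\bigr)\ge\eta.
\end{equation}

A \emph{round seed} is a graph on a set $Q$ with $\bigl||Q|-k\bigr|\le\delta k$ in which each vertex has at most $\delta k$ non-neighbours. A \emph{lopsided seed} is a bipartite graph with classes $A$ and $B$, where $\bigl||A|-k/2\bigr|\le\delta k$ and $|B|\ge k/\delta$, in which each vertex of $B$ has at most $\delta k$ non-neighbours in $A$, and each vertex of $A$ has at least $|B|/2$ neighbours in $B$. To find seeds we pass to a dense subgraph and apply the regularity lemma, as is done by a different route in~\cite{CMW}. The use of matchings in the reduced graph goes back to {\L}uczak~\cite{L}.

\begin{lemma}\label{lseed}
Every subgraph $R$ of $G$ with average degree at least $(1-\beta)k$ contains a seed.
\end{lemma}
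\begin{proof}
Let $N=|R|$, and run depth-first search on $R_p$, revealing a rooted spanning forest $T$. By~\cite[Lemmas 2 and 3]{R}, each untested edge joins a vertex to one of its ancestors, and whp the number of tested edges is at most $2N/p\le\beta kN/4$. If $\beta kN/4$ untested edges join vertices at distance at least $k$ in $T$, then whp one is present and $L(R_p)>k$. So by \eqref{short} there are a rooted forest $T$ on $V(R)$ and a set $U$ of at least $(1-2\beta)kN/2$ edges of $R$, each joining a vertex to one of its $k$ nearest ancestors.

Put $K=\ceil{k/\beta}$. While some vertex has at least $K$ descendants, take such a vertex $v$ furthest from its root. Remove, as one \emph{piece}, a union of subtrees rooted at children of $v$ with total size between $K$ and $2K$. The trees left at the end, each of size at most $K$, are also pieces. Assign each edge of $U$ to the piece containing its descendant end. The edges assigned to a piece $P$ involve at most $k\le\beta|P|$ further vertices, and none if $P$ is one of the final trees. By averaging, $R$ has a subgraph $H$ with at most $3k/\beta$ vertices and average degree at least $(1-3\beta)k$.

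Apply Szemer\'edi's regularity lemma to $H$, with a parameter $\xi$ that is small in terms of $\beta$. This gives a bounded number (at least $1/\xi$) of parts of equal size $h$, covering all but $\xi|H|$ vertices. Keep only the edges in $\xi$-regular pairs of density at least $2\xi$; these pairs form the reduced graph. We lose $O(\xi|H|^2)$ edges, so some component of the reduced graph carries a graph $H'$ of average degree at least $(1-4\beta)k$. Since $c_0$ is large, $4^{|H|}e^{-p\xi^3h^2}=o(1)$. Hence whp
\begin{itemize}
\item[($*$)] $H_p$ has an edge between any two sets of size at least $\xi h$ lying in adjacent parts.
\end{itemize}

Let $\nu$ be the fractional matching number of our component. We use the standard fact that there are a fractional matching and a fractional vertex cover of weight $\nu$ taking values in $\{0,1/2,1\}$. We claim that ($*$) implies $L(H_p)\ge(1-O(\xi))2\nu h$. Reserve about $3\xi h$ vertices in each part, and split the rest into equal halves. The matching gives $2\nu$ disjoint pairs of halves from adjacent parts. As in~\cite{BKS}, run depth-first search in the bipartite subgraph of $H_p$ on each pair until the explored and unreached sets have equal size. The explored vertices in either half are then as numerous as the unreached vertices in the other, and send no edges to them. By ($*$), the stack is a path missing fewer than $4\xi h$ vertices of the pair.

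Order these paths cyclically. Among the last $2\ceil{\xi h}$ vertices of one path, and among the first $2\ceil{\xi h}$ of the next, choose sets of size at least $\xi h$ lying in two distinct parts. Follow a path between these parts in the reduced graph. By ($*$), at least $\xi h$ unused reserved vertices can be reached in each intermediate part, so the two sets can be joined using $O(1)$ reserved vertices. Doing this for each consecutive pair of paths proves the claim. Now \eqref{short} gives $2\nu h\le(1+\beta)k$.

Let $A$, $S$ and $I$ be the unions of the parts with weights $1$, $1/2$ and $0$ in the vertex cover. Write $ak$, $sk$ and $ik$ for their sizes, and put $u=a+s$. Then $2a+s\le1+\beta$, and each edge of $H'$ lies inside $A\cup S$ or joins $A$ to $I$. Define $z\ge0$ by $2e(H')=(u^2+2ai-z)k^2$, so that at most $zk^2/2$ of these possible edges are missing. We have
\[
 (1-4\beta)(u+i)+z\le u^2+2ai\le(1+\beta)(u+i)-ua-is.
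\]
Thus $\max\{u,2a\}\ge1-4\beta$, so $u\ge1/3$, and $z+ua+is\le5\beta(u+i)$.

If $i\le2/\delta$, then $z,a=O(\beta/\delta)$, and hence $u=1+O(\beta)$. Deleting from $A\cup S$ the $O(\beta k/\delta^2)$ vertices with more than $\delta k$ non-neighbours there leaves a round seed. If $i>2/\delta$, then $s\le10\beta$ and $z\le10\beta i$, and hence $a=1/2+O(\beta)$. Let $B$ be the set of vertices of $I$ with at most $\delta k$ non-neighbours in $A$, so $|B|\ge|I|/2$. At most $20\beta k$ vertices of $A$ have fewer than $|B|/2$ neighbours in $B$, and deleting these gives a lopsided seed.
\end{proof}

Each seed in $G$ lies in a vertex set $V$, its \emph{cluster}, defined as follows; all neighbours here are in $G$. For a round seed, $V$ is the set of vertices with at least $k/10$ neighbours in $Q$. For a lopsided seed, let $B^+\supset B$ be the set of vertices outside $A$ with at least $k/10$ neighbours in $A$, let $A^+\supset A$ be the set of vertices with at least $\gamma k$ neighbours in $B^+$, and put $V=A^+\cup B^+$.

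\begin{lemma}\label{lsize}
For a round cluster $|V\setminus Q|\le\gamma k$, and for a lopsided cluster $|A^+\setminus A|\le\gamma k$. In either case, each vertex outside $V$ has at most $k/9$ neighbours in $V$.
\end{lemma}
\begin{proof}
If the first bound fails, add $\ceil{\gamma k}$ vertices of $V\setminus Q$ to $Q$. The induced graph has $k+t$ vertices with $(\gamma-\delta)k\le t\le2\gamma k$, and at most $1.5\gamma k^2\le2tk$ non-edges. It is good by Lemma~\ref{lclique}, a contradiction. If the second bound fails, then Lemma~\ref{lbip}(a) with $g=\floor{\gamma k/6}$ shows that whp $L(G_p)>k$, contrary to \eqref{short}. It follows that a vertex outside $V$ has at most $k/10+2\gamma k$ neighbours in $V$.
\end{proof}

Next we show that clusters obey the Erd\H os--Gallai bound exactly. We write $e(V)$ for $e(G[V])$.

\begin{lemma}\label{lsparse}
Every cluster $V$ satisfies $e(V)\le k(|V|-1)/2$.
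\end{lemma}
\begin{proof}
If not, let $V'\subset V$ be a minimal non-empty set violating this inequality. Then $|V'|\ge k+1$, and $G[V']$ has minimum degree more than $k/2$. If $V$ is round, then $|V'|=k+t$ with $1\le t\le2\gamma k$, and $G[V']$ has fewer than $t(|V'|-1)/2$ non-edges. So it is good by Lemma~\ref{lclique}, a contradiction.

Suppose that $V$ is lopsided, and put $A'=V'\cap A^+$ and $B'=V'\setminus A^+\subset B^+$. Then $|A'|\le(1/2+2\gamma)k$, so $B'\ne\emptyset$. Each vertex of $B'$ has fewer than $\gamma k$ neighbours in $B'$. It therefore has more than $(1/2-\gamma)k$ neighbours, and at most $3\gamma k$ non-neighbours, in $A'$. From
\[
 k(|A'|+|B'|-1)/2<e(V')\le|A'|^2/2+(1/2+3\gamma)k|B'|
\]
we get $|B'|\ge k/(30\gamma)$. Let $A''$ be the set of vertices of $A'$ with at least $|B'|/8$ neighbours in $B'$. Counting non-edges gives $|A'\setminus A''|\le4\gamma k$. Thus
\[
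 t=\max\bigl\{0,\ceil{(k+1)/2}-|A''|\bigr\}\le6\gamma k,
\]
and every vertex of $V'$ has at least $t$ neighbours in $V'\setminus A''$.

We apply Lemma~\ref{lbip} to $A''$ and $B'$, with $g=4t$. Let $Y$ be the set of vertices of $A'\setminus A''$ with at least $k/4$ neighbours in $B'$. If $|Y|\ge g$, then (a) holds. Otherwise at most $t|B'|/2$ edges join $Y$ to $B'$, so $V'\setminus(A''\cup Y)$ spans at least $t|B'|/4\ge4gk$ edges. Each vertex of this set has at most $k/4+4\gamma k$ neighbours in $V'\setminus A''$, and hence at least $k/10$ in $A''$. So (b) holds. In both cases, whp
\[
 L(G_p)\ge2|A''|+2t-ke^{-2c}\ge k+1-ke^{-2c}.
\]
If $ke^{-2c}<1$, this says that $L(G_p)\ge k+1$. Otherwise $ke^{-c}\ge\sqrt k$, and whp $G(k+1,p)$ has $(1+o(1))ke^{-c}>ke^{-2c}$ isolated vertices. Either way we contradict \eqref{bad}.
\end{proof}

Choose seeds $H_1,\ldots,H_m$, with clusters $V_1,\ldots,V_m$, one at a time, so that no edge of $H_j$ lies inside any $V_i$ with $i<j$. Continue as long as possible, and let $R$ be the graph formed by the edges of $G$ lying inside no $V_i$. By Lemma~\ref{lseed}, every subgraph of $R$ has average degree less than $(1-\beta)k$. The seeds are edge-disjoint and have at least $k^2/3$ edges each, so $m\le3n/k$.

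The point of the final lemma is that its error is $O(n)$ edges, rather than $o(kn)$. From here on, implicit constants may depend on $\eta$. The \emph{blocks} of a graph $F$ are its maximal $2$-connected subgraphs and its bridges. If $F$ has $r$ components, then the sum of $|K|-1$ over its blocks $K$ is $|F|-r$.

\begin{lemma}\label{lmain}
We have
\[
 (1+\beta/4)e(R)+\frac k2\sum_{i=1}^m(|V_i|-1)\le\frac k2(n-1)+O(n/c)+o(n).
\]
\end{lemma}
\begin{proof}
We expose edges in seven independent rounds, each a copy of $G_q$ with $q=p/7$. Their union may be taken to lie in $G_p$. The first four rounds build a $2$-connected graph $J_i$ on most of $V_i$.

In the first round, look in each $H_i$ for a cycle $C_i$ of length at least $0.99k$. For any given $i$ one exists whp, by~\cite{EJ} if $H_i$ is round, and by Lemma~\ref{lbip} with $g=0$ if it is lopsided. Such a cycle has at most $1.01k$ vertices, and misses at most $0.02k$ vertices of $Q$ or $A$ respectively. If $C_i$ exists, form $J_i^0$ from it by attaching each other vertex of $V_i$ that is joined to $C_i$ by two edges of the second round. Call a pair $(v,i)$ with $v\in V_i$ \emph{ready} if $C_i$ exists and $v$ has at least $\gamma k/2$ $G$-neighbours in $J_i^0$. Any given pair is ready whp. Indeed, each vertex of a round cluster or of $B^+$ has at least $0.08k$ $G$-neighbours on $C_i$. A vertex of $A^+$ has at least $\gamma k$ neighbours in $B^+$, and these lie in $J_i^0$ independently, each with probability at least $0.9$.

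The third and fourth rounds provide two trials for each edge; give one to each of its ends. Form $J_i$ from $J_i^0$ by attaching each other vertex of $V_i$ whose own trials give two edges to $J_i^0$. (If $C_i$ does not exist, there is no $J_i$.) Call $(v,i)$ \emph{lost} unless $v\in V(J_i)$. Given the first two rounds, a ready pair is lost with probability at most $c^{-2}$, and the outcomes at different vertices are independent.

If $v$ lies in exactly $j\ge1$ of the $V_i$, give each of its pairs weight $d_R(v)/j$, plus an extra $k$ if $j\ge2$. Let $W$ be the total weight, and $Y$ the weight of the lost pairs. By Markov's inequality, whp the pairs that are not ready have weight at most $o(1)W$. The weight at any one vertex is at most $n+km\le4n$. So the weight of the lost ready pairs has conditional mean at most $W/c^2$ and variance at most $4nW/c^2$. By Chebyshev's inequality and the bound $4\sqrt{nW/\eta}\le W+4n/\eta$, with probability at least $1-\eta/4-o(1)$ we have
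\begin{equation}\label{loss}
 Y\le(2/c+o(1))W+O(n/c).
\end{equation}

Let $V_0$ be the set of vertices in none of $V_1,\ldots,V_m$. Let $F_0$ be the union of the $J_i$, together with $V_0$ as isolated vertices, and let $r$ be its number of components. Whp $F_0$ is non-empty, so $r\ge1$. Let $R'$ consist of the edges of $R$ inside $V(F_0)$. Start with $F=F_0$. In the fifth round, while some untested edge of $R'$ has its ends in no common block of $F$, test it, and add it to $F$ if it is present. Each success reduces the number of blocks plus twice the number of components, so there are at most $2r+m$ successes. By a Chernoff bound, with probability at least $1-\eta/4$ the number of tests is at most
\begin{equation}\label{tests}
 \bigl(2(2r+m)+O(1)\bigr)/q=28k(r-1)/c+O(n/c).
\end{equation}

We claim that, with probability at least $\eta-o(1)$, the final graph $F$ has the following property:
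\begin{itemize}
\item[($**$)] if a block $K$ of $F$ contains $J_i$, then $G[V(K)\setminus V_i]$ has no subgraph of minimum degree at least $k/10$.
\end{itemize}
By \eqref{short}, it is enough to show that if ($**$) fails for $K$ and $i$, then the last two rounds whp produce a cycle longer than $k$. By~\cite{EJ}, the sixth round whp gives a cycle $C'$ of length at least $0.09k$ on $V(K)\setminus V_i$. By Menger's theorem, $K$ contains two disjoint paths from $V(C')$ to $V(C_i)$ meeting these sets only at their ends. Let $u$ and $v$ be their ends on $C_i$. If one of the arcs of $C_i$ between them has at most $k/100$ interior vertices, let $P$ be the other arc. Otherwise orient $C_i$, and consider the $\floor{k/100}$ vertices following $u$ and the $\floor{k/100}$ following $v$. The seed $H_i$ has $\Omega(k^2)$ edges between these sets, so whp the seventh round contains one, say $u'v'$. Let $P$ run backwards from $u$ to $v'$, cross to $u'$, and run forwards to $v$. In either case $P$ has at least $0.97k$ vertices. With the two connecting paths and the longer arc of $C'$, it forms the required cycle.

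Since $\eta-\eta/4-\eta/4>0$, we may fix an outcome satisfying $r\ge1$, \eqref{loss}, \eqref{tests} and ($**$). The rest of the argument is deterministic.

First, no block of $F$ contains both $J_i$ and $J_j$ with $i<j$. Indeed, $V(C_j)$ spans at least $0.24k^2$ edges of $H_j$. None lies inside $V_i$, so by Lemma~\ref{lsize} at most $1.01k^2/9$ of them meet $V_i$. This leaves more than $0.12k^2$ edges on the at most $1.01k$ vertices of $V(C_j)\setminus V_i$, and hence a subgraph forbidden by ($**$). In particular, the $J_i$ are exactly the blocks of $F_0$, so
\begin{equation}\label{rank}
 r=|F_0|-\sum_i(|J_i|-1).
\end{equation}

Every untested edge of $R'$ has both ends in some block $K$ of $F$. If $K$ contains $J_i$, then by Lemma~\ref{lsize} and ($**$) the number of edges of $R$ inside $V(K)$ is at most
\[
 (k/9+k/10)|V(K)\setminus V_i|\le k(|K|-|J_i|)/4.
\]
For any other block it is at most
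\[
 \min\Bigl\{\binom{|K|}2,\frac{(1-\beta)k|K|}2\Bigr\}\le\frac{(1-\beta)k+1}2(|K|-1).
\]
By \eqref{rank}, the factors $|K|-|J_i|$ and $|K|-1$ here sum to at most $r-1$. Adding the tested edges, we obtain
\begin{equation}\label{rest}
 e(R')\le(1-\beta/2)k(r-1)/2+O(n/c).
\end{equation}

It remains to restore the lost pairs. Let
\[
 x=\sum_{i=1}^m|V_i|-\Bigl|\bigcup_{i=1}^mV_i\Bigr|
 \quad\text{and}\quad
 x'=\sum_i|J_i|-\Bigl|\bigcup_iV(J_i)\Bigr|.
\]
The choice of weights gives $W\le2e(R)+2kx$ and
\[
 Y\ge e(R)-e(R')+k(x-x'),
\]
where both differences are non-negative. By \eqref{rank}, $|V_0|\le r\le|V_0|+m-x'$. Thus $x'\le m$, so $W\le2e(R)+6n+2Y$, and \eqref{loss} yields
\[
 Y\le\beta e(R)/100+O(n/c)+o(n).
\]
Moreover, $r\le|V_0|+m-x+Y/k=n-\sum_{i=1}^m(|V_i|-1)+Y/k$. Substituting this and $e(R)\le e(R')+Y$ into \eqref{rest} gives
\[
 (1+\beta/2)e(R)\le\frac k2\Bigl(n-1-\sum_{i=1}^m(|V_i|-1)\Bigr)+2Y+O(n/c),
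\]
and the lemma follows from the bound on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Suppose that the theorem fails. Then, along a subsequence, \eqref{bad} holds for some $\eta>0$. We may assume that $c\le2\log k$. Indeed, \eqref{short} persists when $p$ is decreased, and at $c=2\log k$ the graph $G(k+1,p)$ is whp Hamiltonian~\cite{KSz}, so \eqref{bad} holds there with $\ell=k+1$ and $\eta/2$ in place of $\eta$. Each of (A) and (B) implies that $n>k$ and $e(G)\ge k(n-1)/2$. Note also that deleting edges of $G$ preserves \eqref{bad}.

Suppose first that $c$ is bounded, and let $k'=k-\ceil{k^{1/3}}$. By Lemma~\ref{lshift}, \eqref{bad} holds with $k'$ and $\eta/2$ in place of $k$ and $\eta$. Delete edges so that $k(n-1)/2\le e(G)\le k'n$. Lemmas~\ref{lsparse} and~\ref{lmain}, applied with $k'$, give $e(G)\le k'(n-1)/2+O(n)$. This is impossible, since $k-k'\to\infty$.

So we may assume that $c\to\infty$. Take $G$ edge-minimal subject to its hypothesis, (A) or (B). Then $e(G)\le kn$; under (A) this is because every edge has an end of degree $k$. Put $d_i=k(|V_i|-1)/2-e(V_i)$, which is non-negative by Lemma~\ref{lsparse}. Since $e(G)\le e(R)+\sum_{i=1}^m e(V_i)$, Lemma~\ref{lmain} gives
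\[
 e(G)+\beta e(R)/4+\sum_{i=1}^md_i\le k(n-1)/2+o(n).
\]
This contradicts (B). Under (A), it shows that $e(R)=o(n)$ and $\sum_id_i=o(n)$. So all but $o(n)$ vertices meet no edge of $R$, and in particular lie in some cluster $V_i$. On the other hand, Lemma~\ref{lmain} gives $\sum_{i=1}^m|V_i|\le n+o(n)$. It follows that there are $n+o(n)$ pairs $(v,i)$ with $v\in V_i$, and that for all but $o(n)$ of them, $v$ lies in no other $V_j$ and meets no edge of $R$. Such a vertex has all its neighbours in $V_i$.

By averaging, there is an $i$ such that $d_i\le|V_i|/2$ and at least half the vertices of $G[V_i]$ have degree at least $k$. This cluster cannot be lopsided: there, only vertices of $A^+$ can have such a degree, and $|A^+|\le k<|V_i|/2$. So it is round, and $|V_i|=k+t$ with $1\le t\le2\gamma k$. Now $G[V_i]$ has minimum degree at least $k/10$, and has $t(|V_i|-1)/2+d_i\le2tk$ non-edges. By Lemma~\ref{lclique} it is good, contradicting \eqref{bad}.
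\end{proof}

\end{document}
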